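# Isomorphic projection constants of $\mathcal L_p$-spaces, $1<p<\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<\infty$, $p\ne2$. We show that for every $C$ there is a complemented subspace of $L_p$ which is not isomorphic to any $C$-complemented subspace of $L_p$. Thus there is no $C$ such that every $\mathcal L_p$-space can be renormed as an $\mathcal L_{p,C}$-space. The examples are tensor powers of the spaces $R_p^\alpha$ of Bourgain, Rosenthal and Schechtman. The best norm of a projection onto an isomorph of $\otimes^kR_p^\alpha$ grows exponentially in $k$ if $\alpha\ge\omega^2$, and is bounded if $\alpha<\omega^2$. The case $\alpha=\omega$ answers a question of Alspach about Schechtman's spaces $\otimes^kX_p$.

**Contents**

0. Introduction
1. The spaces $R_p^\alpha$ and their tensor powers
2. Well complemented isomorphs of $\otimes^kR_p^\alpha$, $\alpha<\omega^2$
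3. Iterated limits of operators on $L_q$
4. Operators into $\otimes^kR_q^\alpha$
5. An estimate for products of sparse densities
6. Projections onto isomorphs of $\otimes^kR_q^\alpha$, $\alpha\ge\omega^2$
7. Final remarks and open problems

## 0. Introduction

This paper decides whether every complemented subspace of $L_p=L_p[0,1]$ has a well complemented isomorphic copy. For such a subspace $X$ put
$$\lambda_p(X)=\inf\{\|P\|: P\text{ is a projection on }L_p\text{ with range isomorphic to }X\}.$$
No bound is imposed on the isomorphism. In particular $\lambda_p(X)=1$ for every nonzero finite dimensional $X$, so estimates of ordinary projection constants do not bound $\lambda_p$ from below.

The non-Hilbertian complemented subspaces of $L_p$ are, up to isomorphism, the separable infinite dimensional $\mathcal L_p$-spaces [LP], [LR]. Two classical families begin with Rosenthal's space $X_p$ [R]. These are the tensor powers $\otimes^kX_p$ of Schechtman [S] and the spaces $R_p^\alpha$, $\alpha<\omega_1$, of [BRS], where $R_p^\omega$ is isomorphic to $X_p$. Alspach [A1] classified the second family and proved that none of its members contains $X_p\otimes X_p$ complementably. For recent work on these spaces see [JPS] and [KMS].

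The spaces $R_p^\alpha$ are uniformly complemented. The natural copies of $\otimes^kX_p$ are not: by an observation of Pisier recorded in [A1, Section 1], their projection constants grow exponentially. Problem 1 of [A1, Section 9] asks whether $\sup_k\lambda_p(\otimes^kX_p)$ is nevertheless finite. Earlier quantitative work concerns constants close to one [A2] and dependence on $p$ [JSZ]. To our knowledge it has been open whether $\lambda_p$ is bounded, for fixed $p$, on the class of all complemented subspaces. We settle both questions.

**Theorem 0.1.** *Let $1<p<\infty$, $p\ne2$. There are constants $1<c_p\le C_p<\infty$ such that for all $k\ge1$ and $\alpha<\omega_1$:*

*(a) if $\alpha<\omega^2$, then $\lambda_p(\otimes^kR_p^\alpha)\le C_p$;*

*(b) if $\alpha\ge\omega^2$, then $c_p^k\le\lambda_p(\otimes^kR_p^\alpha)\le C_p^k$.*

Part (a) gives a positive answer to Alspach's problem. Part (b) gives a negative answer to the general one.

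**Corollary 0.2.** *Let $1<p<\infty$, $p\ne2$, and $C<\infty$. There is a separable $\mathcal L_p$-space which is isomorphic neither to a $C$-complemented subspace of $L_p$ nor to an $\mathcal L_{p,C}$-space. In particular, some projection on $L_p$ is not similar to any projection of norm at most $C$.*

Section 1 describes the spaces. In Section 2 we prove (a) by thinning the supports of the basis functions with additional independent events. After thinning, the supports behave like percolation on a single tree, and a capacity argument modeled on that of Lyons [L] applies.

The rest of the paper proves (b). Section 3 sets up a limit space on which operators respect many conditional norms. In Section 4 we show that an operator into $\otimes^kR_q^\alpha$ nearly annihilates functions which are sparse in $k+1$ independent directions. In Section 5 this yields an exponential gain over the norm of the operator on functions with a product structure. An isomorphism may destroy the product structure at a given level of the trees. In Section 6 an entropy estimate shows that it cannot do so at most levels of very deep trees, and interpolation combines the gains.

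Unless otherwise stated, $p>2$, $q$ is the conjugate index, and
$$\kappa=\frac1q-\frac12=\frac12-\frac1p .$$
Banach spaces are real. We use freely the theorem of Marcinkiewicz and Zygmund that an operator between $L_q$-spaces acts with the same norm on Hilbert space valued functions, and in particular on complex functions.

## 1. The spaces $R_p^\alpha$ and their tensor powers

For subspaces $X\subset L_p(\Omega)$ and $Y\subset L_p(\Omega')$, the space $X\otimes Y$ is the closed span in $L_p(\Omega\times\Omega')$ of the products $x(\omega)y(\omega')$. By Fubini's theorem, norms of operators multiply under this product. Hence it preserves isomorphisms and projections. Tensor products of unconditional basic sequences are unconditional [S].

**Definition 1.1.** Let $T_0=\emptyset$. Obtain $T_{\alpha+1}$ from $T_\alpha$ by adding a least element. For a limit ordinal $\beta$, let $T_\beta$ be the disjoint union of the partially ordered sets $T_\alpha$, $\alpha<\beta$. For $1<r<\infty$, $R_r^\alpha$ is the closed span in $L_r(\{-1,1\}^{T_\alpha})$ of the Walsh functions indexed by chains in $T_\alpha$.

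The set $T_\alpha$ is countable and has no infinite chain, and the predecessors of each element form a chain. We need two facts.

**(R1)** The orthogonal projection onto $R_r^\alpha$ has norm on $L_r$ bounded independently of $\alpha$. If $\beta<\alpha$, then $R_r^\beta$ is contractively complemented in $R_r^\alpha$. See [BRS] and [A1, Remark 3.12].

**(R2)** Let $\alpha=\omega n+j$ with $n\ge1$ and $j<\omega$. There are numbers $\mu_i\in(0,1]$ with the following property. Let $\eta_{x_1\dots x_l}$ be independent symmetric $\{0,\pm1\}$-valued variables with $\mathbb P(\eta_{x_1\dots x_l}\ne0)=\mu_{x_l}$. Then the products $\eta_{x_1}\eta_{x_1x_2}\cdots\eta_{x_1\dots x_n}$, $x\in\mathbb N^n$, form an unconditional basis of an isomorph of $R_p^\alpha$.

The second fact is [A1, Corollaries 2.9 and 2.10]: $n$ applications of Rosenthal's inequality identify the norm on the span of these products with the sequence norm given there.

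The upper bound in Theorem 0.1(b) follows from (R1). Also $\otimes^kR_q^\alpha$ is isomorphic to the dual of $\otimes^kR_p^\alpha$, so taking adjoints gives
$$\lambda_p(\otimes^kR_p^\alpha)=\lambda_q(\otimes^kR_q^\alpha).$$
We may therefore prove (a) in $L_p$ and the lower bound in (b) in $L_q$.

**Lemma 1.2.** *Let $n\ge1$ and $\delta=2^{-d}$. There are independent symmetric variables $\xi_{b_1\dots b_l}$, $1\le l\le n$, whose squares equal $\delta^{-1}$ with probability $\delta$ and vanish otherwise, such that $R_q^{\omega^2}$ contains all products $\xi_{b_1}\xi_{b_1b_2}\cdots\xi_{b_1\dots b_n}$, $b\in\mathbb N^n$.*

*Proof.* We find them in $R_q^{\omega n}$ by induction. The set $T_{\omega n}$ contains disjoint copies of $T_{\omega(n-1)+d+b_1}$, $b_1\ge1$. Each has a chain of at least $d+1$ elements below a copy of $T_{\omega(n-1)}$. Construct $\xi_{b_1}$ from these elements, and the variables with longer indices from that copy. ∎

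To deduce Corollary 0.2 from Theorem 0.1, it suffices to check that $\lambda_p(Y)\le C$ for a separable $\mathcal L_{p,C}$-space $Y$, where now $1<p<\infty$. Write $Y$ as the closure of an increasing union of finite dimensional spaces $Y_m$, each $C$-isomorphic to $\ell_p^{\dim Y_m}$. The embedding of $Y$ into an ultraproduct of the $Y_m$ has a contractive left inverse, given by weak limits. Thus the identity of $Y$ factors through some $L_p(\mu)$ with constant $C$. Passing to a separable sublattice, we may take this space to be $L_p$.

## 2. Well complemented isomorphs of $\otimes^kR_p^\alpha$, $\alpha<\omega^2$

Finite $\alpha$ is trivial, so let $n$ and $(\mu_i)$ be as in (R2). Order finite sequences by extension, and give $\mathcal V=(\mathbb N^{\le n})^k$ the product order. Its least element is denoted by $o$. Any two elements have a meet, and elements with a common upper bound have a join. At most $m=(n+1)^k$ elements lie below a given one.

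Fix $0<\delta\le1$ and take independent events $O_v$, $v\ne o$. If $v$ has exactly one nonempty coordinate, and that coordinate ends in $i$, let $\mathbb P(O_v)=\delta\mu_i$. Otherwise let $\mathbb P(O_v)=\delta$. Put
$$A_v=\bigcap_{o\ne w\le v}O_w,\qquad a_v=\mathbb P(A_v).$$
Let $Y_\delta$ be the subspace of $L_p(\ell_2)$ consisting of the families $(c_x1_{A_x})$, where $x$ ranges over $(\mathbb N^n)^k$ and the $c_x$ are scalars.

**Lemma 2.1.** *$Y_\delta$ is isomorphic to $\otimes^kR_p^\alpha$.*

*Proof.* For $\delta=1$ this follows from (R2) and Khintchine's inequality. Write $A_x^1$ for the events in that case. In general we may realize $A_x$ as $A_x^1\cap B_x$, where the family $(B_x)$ is independent of $(A^1_x)$ and $\mathbb P(B_x)=\delta^{m-1}$. Jensen's inequality gives
$$\delta^{m-1}\Big\|\sum c_x^21_{A_x^1}\Big\|_{p/2}\le\Big\|\sum c_x^21_{A_x}\Big\|_{p/2}\le\Big\|\sum c_x^21_{A_x^1}\Big\|_{p/2}.\qquad∎$$

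The next lemma is a form of Lyons' capacity estimate [L]. We give the proof because our branches need not be independent.

**Lemma 2.2.** *Let $\delta\le1/4$. Let $\mathcal T\subset\mathcal V$ be a finite set containing $o$ in which the predecessors of each element form a chain, and let $d\ge0$ be a function on $\mathcal T$. The probability that $A_z$ occurs for some $z\in\mathcal T$ with $\sum_{w\in\mathcal T,\,w\le z}d(w)\ge1/2$ is at most $16\sum_{w\in\mathcal T}d(w)^2a_w$.*

*Proof.* All elements in this proof belong to $\mathcal T$. For $t>0$ let $r_v(t)$ be the conditional probability, given $A_v$, that $A_z$ occurs for some $z\ge v$ with $\sum_{v\le w\le z}d(w)\ge t$. Put $\mathcal E_v=\sum_{w\ge v}d(w)^2a_w/a_v$. We prove by downward induction that
$$\mathcal E_v\ge \frac{t^2r}{4-r},\qquad r=r_v(t).$$
This is clear if $d(v)\ge t$ or $r=0$. Otherwise let $z$ range over the immediate successors of $v$, and write $\rho_z=a_z/a_v\le1/4$ and $r_z=r_z(t-d(v))$. Harris' inequality [H] says that decreasing events in a product space are positively correlated. Hence
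$$1-r\ge\prod_z(1-\rho_zr_z)\ge e^{-\sigma},\qquad \sigma=\sum_z\frac{4\rho_zr_z}{4-r_z}.$$
It follows that $1/r\ge1/(1-e^{-\sigma})\ge1/\sigma+1/2$. By the inductive hypothesis and Cauchy–Schwarz,
$$\mathcal E_v=d(v)^2+\sum_z\rho_z\mathcal E_z\ge d(v)^2+(t-d(v))^2\frac\sigma4\ge\frac{t^2}{1+4/\sigma}\ge\frac{t^2r}{4-r}.$$
Now take $v=o$ and $t=1/2$. ∎

For small $\delta$, incomparable elements of $\mathcal V$ contribute little.

**Lemma 2.3.** *Let $M=4m^3$ and $\delta\le M^{-2}$. Let $d\ge0$ be finitely supported on $\mathcal V$, and put $\mathcal E=\sum d(v)^2a_v$. The probability that $A_x$ occurs for some $x$ with $\sum_{v\le x}d(v)\ge1$ is at most $18\mathcal E$.*

*Proof.* Call $v$ *large* if $d(v)\ge1/(2m)$. Let $e(u)$ be the sum of $a_v/a_u$ over large $v\ge u$. Then $\sum_ua_ue(u)\le M\mathcal E$. So the union of the $A_u$ with $e(u)>M$ has probability at most $\mathcal E$.

If $v,w$ are incomparable and have a join, then $O_{v\vee w}$ is used in neither $A_v$ nor $A_w$. Therefore $a_{v\vee w}\le\delta a_va_w/a_{v\wedge w}$. The union of the $A_{v\vee w}$ over such pairs of large elements with $e(v\wedge w)\le M$ has probability at most
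$$\delta\sum_{e(u)\le M}a_ue(u)^2\le\delta M^2\mathcal E\le\mathcal E.$$

Outside these two unions, suppose that $A_x$ occurs and $\sum_{v\le x}d(v)\ge1$. Then the large elements below $x$ form a chain, and the sum of $d$ over that chain is at least $1/2$. Apply Lemma 2.2 to the set consisting of $o$ and those large elements whose large predecessors form a chain. ∎

**Proposition 2.4.** *Let $R\ge2$ be an integer with conjugate index $R'$, and let $\delta\le\min\{M^{-2},m^{-R}\}$. The maximal operator*
$$h^*=\sup_{v\in\mathcal V}\frac{1_{A_v}}{a_v}\int_{A_v}|h|$$
*has weak type $(R',R')$ with a constant depending only on $R$.*

*Proof.* Let $F$ be a finite set of elements $x$ with $\int_{A_x}|h|>a_x$. For a positive measure $\nu$ on $F$, of mass $|\nu|$, put
$$d(v)=\frac{\nu\{x:x\ge v\}}{a_v},\qquad U(x)=\sum_{v\le x}d(v),\qquad\mathcal E=\sum_vd(v)^2a_v=\int U\,d\nu .$$
Since $\mathcal E\ge|\nu|^2$, some $\nu$ minimizes $\mathcal E-2|\nu|$. For this measure $U\ge1$ on $F$, with equality on the support of $\nu$. Hence $\mathcal E=|\nu|$ and $d\le1$. By Lemma 2.3,
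$$\mathbb P\Big(\bigcup_{x\in F}A_x\Big)\le18|\nu|.$$

Let $\Phi=\sum_y\nu_y1_{A_y}/a_y$. Fix $x_1,\dots,x_j$ in the support of $\nu$, with $1\le j<R$, and put $B=\bigcap_i A_{x_i}$. For each $y$ let $v=\bigvee_i(y\wedge x_i)$. At most $m^j$ elements $v$ arise in this way. We have $\mathbb P(A_y\mid B)\le a_y/a_v$. If $v$ lies below none of the $x_i$, the event $O_v$ supplies an additional factor $\delta$. Grouping the $y$ according to $v$ gives
$$\mathbb E(\Phi\mid B)\le\sum_iU(x_i)+\delta m^j\le j+1.$$
Thus $\mathbb E\Phi^{j+1}\le(j+1)\mathbb E\Phi^j$, and $\mathbb E\Phi^R\le R!\,|\nu|$. Finally,
$$|\nu|\le\mathbb E\Phi|h|\le(R!\,|\nu|)^{1/R}\|h\|_{R'},$$
so $|\nu|\le(R!)^{R'/R}\|h\|_{R'}^{R'}$. Letting $F$ increase gives the result. ∎

*Proof of Theorem 0.1(a).* Fix an integer $R>p/2$ and choose $\delta$ as in Proposition 2.4. By Marcinkiewicz interpolation, the maximal operator has norm at most $K$ on $L_{(p/2)'}$, where $K$ depends only on $p$. Define
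$$Q(h_x)=\Big(\frac{1_{A_x}}{a_x}\int_{A_x}h_x\Big)_x .$$
We use the duality argument familiar from Stein's martingale inequality. For $w\ge0$,
$$\int w\,|Q(h_x)|^2\le\sum_x\frac1{a_x}\int_{A_x}w\int_{A_x}h_x^2\le\int w^*\sum_xh_x^2 .$$
Hence $Q$ is a projection of $L_p(\ell_2)$ onto $Y_\delta$ of norm at most $K^{1/2}$. By Khintchine's inequality, $L_p(\ell_2)$ is isomorphic to a complemented subspace of $L_p$, with constants depending only on $p$. Lemma 2.1 completes the proof. ∎

## 3. Iterated limits of operators on $L_q$

Instead of selecting subsequences we use iterated limits, as in the theory of stable spaces [KM]. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $S=\{s_1<\dots<s_m\}\subset\mathbb Q$, an *array on $S$* is a family $F=(F_b)$ indexed by $b\in\mathbb N^S$. Write
$$\operatorname{Lim}_b=\lim_{b(s_1),\,\mathcal U}\cdots\lim_{b(s_m),\,\mathcal U}.$$
An array on $S$ is also an array on any larger finite set, and the unused variables do not affect the limit.

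Let $\Omega$ be a probability space. Call an array of functions on $\Omega$ *bounded* if it is bounded in $L_\infty$. The bounded arrays form a commutative algebra with the state $\mathbb EF=\operatorname{Lim}_b\int F_b$. By the Gelfand and Riesz representation theorems, they are random variables on a probability space $\widehat\Omega$ with expectation $\mathbb E$. Continuous functions act on them termwise.

For $S\subset\mathbb Q$, let $\Sigma_S$ be generated by the bounded arrays on finite subsets of $S$, and let $E_S$ be its conditional expectation. We equip $\widehat\Omega$ with $\Sigma_{\mathbb Q}$. The generating arrays are dense in $L_r(\Sigma_S)$ for $r<\infty$, and every set in $\Sigma_S$ is approximated in measure by arrays of sets. By truncation, an array with $(|F_b|^q)$ uniformly integrable also defines an element of $L_q(\widehat\Omega)$.

An increasing bijection $\gamma$ of $\mathbb Q$ relabels arrays. It therefore acts on random variables and preserves their joint distributions. Its action on $\Sigma_S$-measurable variables depends only on $\gamma|_S$.

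**Lemma 3.1.** *We have $E_SE_{S'}=E_{S\cap S'}$. That is, $\Sigma_S$ and $\Sigma_{S'}$ are conditionally independent given $\Sigma_{S\cap S'}$. If $S$ is finite, $c>\max S$, and $F$ is a bounded array on $S\cup\{c\}$, then $E_SF$ is the array of weak limits in the variable $b(c)$.*

*Proof.* Suppose first that $S,S'$ are finite. Let $F$ be a norm bounded array on $S$ in a Hilbert space $H$. We claim that there is a norm bounded array $F'$ on $S\cap S'$ such that
$$\operatorname{Lim}\langle F,G\rangle=\operatorname{Lim}\langle F',G\rangle$$
for all norm bounded arrays $G$ on $S'$.

Use induction on $|S\cup S'|$, and let $c$ be the largest element of $S\cup S'$. If $c$ belongs to only one of the sets, replace the corresponding array by its weak limit in $b(c)$. If it belongs to both, absorb $b(c)$ by replacing $H$ with its ultrapower. In either case the inductive hypothesis applies.

For $H=L_2(\Omega)$ the claim gives $E_{S'}F=F'$, which proves both assertions for finite sets. Martingale convergence gives the first assertion in general. ∎

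For $\ell_2$-valued $F$ put
$$\|F\|_{r,S}=\big\|(E_S|F|^2)^{1/2}\big\|_r .$$
Hölder's inequality gives
$$\mathbb E|F||G|\le\|F\|_{q,S}\|G\|_{p,S}.\tag{3.1}$$
If $S\subset S'$ and $F$ vanishes outside a set $A\in\Sigma_{S'}$ with $E_S1_A\le\eta$, it also gives
$$\|F\|_{q,S'}\le\eta^\kappa\|F\|_{q,S}.\tag{3.2}$$
In particular $\|F\|_{q,S}$ decreases as $S$ increases.

**Lemma 3.2.** *An operator $T:L_q(\Omega)\to L_q(\Omega')$, applied termwise, induces an operator $L_q(\widehat\Omega)\to L_q(\widehat{\Omega'})$, again denoted by $T$. This construction respects composition. The induced operator commutes with every $\gamma$ and every $E_S$, and*
$$\|TF\|_{q,S}\le\|T\|\,\|F\|_{q,S}$$
*for $\ell_2$-valued $F$.*

*Proof.* Let $F$ be a bounded array. If $(|TF_b|^q)$ were not uniformly integrable, a sequence of its terms would have integrals bounded below on disjoint sets. The square function of $m$ of the corresponding $TF_b$ would have norm at least a constant times $m^{1/q}$. The Marcinkiewicz–Zygmund theorem bounds that norm by a constant times $m^{1/2}$, a contradiction.

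Thus $TF$ is defined in $L_q(\widehat{\Omega'})$, and $T$ extends by density. By truncation it acts termwise on all arrays with uniformly integrable $q$th powers. So the construction respects composition and commutes with $\gamma$.

Now let $F$ be a bounded array on $S'$ with values in a finite dimensional Hilbert space. By Lemma 3.1 we may assume $S\subset S'$. Choose $\gamma_1,\gamma_2,\dots$ fixing $S$ pointwise, with the sets $\gamma_j(S'\setminus S)$ disjoint. Given $\Sigma_S$, the variables $\gamma_jF$ are independent and identically distributed, and so are the $\gamma_jTF$. Averaging them gives $TE_SF=E_STF$. Moreover,
$$\Big\|\Big(\frac1m\sum_{j\le m}|\gamma_jTF|^2\Big)^{1/2}\Big\|_q\le\|T\|\,\Big\|\Big(\frac1m\sum_{j\le m}|\gamma_jF|^2\Big)^{1/2}\Big\|_q\le\|T\|\,\|F\|_{q,S},$$
where the last step is Jensen's inequality. The conditional law of large numbers and Fatou's lemma give the norm estimate. Approximation and Fatou's lemma extend it to all $F$. ∎

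## 4. Operators into $\otimes^kR_q^\alpha$

Let $\mathcal T$ be the disjoint union of $k$ copies of $T_\alpha$, so that $X=\otimes^kR_q^\alpha$ is a subspace of $L_q(\{-1,1\}^{\mathcal T})$. A set $H\subset\mathcal T$ is *hereditary* if it contains the predecessors of its elements. The *components* of $\mathcal T\setminus H$ are then the sets $\{w:w\ge v\}$ with $v$ minimal in $\mathcal T\setminus H$.

A chain meets at most one component. Thus each Walsh function spanning $X$ involves at most $k$ components. The next lemma exploits this by decoupling.

**Lemma 4.1.** *Let $\omega_*,\omega_0,\dots,\omega_k$ be independent coordinates. Let $y$ be an $\ell_2$-valued limit in probability of sums of functions, each of which omits at least one of $\omega_0,\dots,\omega_k$. Let $A_j$ be an event depending only on $\omega_*,\omega_0,\dots,\omega_j$, and put $f_j=\mathbb P(A_j\mid\omega_*,\omega_0,\dots,\omega_{j-1})$. Then for $t>0$,*
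$$\mathbb E\Big[1_{\{|y|>2^{k+1}t\}}\prod_{j=0}^kf_j\Big]\le2^{k+1}\max_j\mathbb P(A_j,\ |y|>t).$$

*Proof.* Take independent copies $\omega_j'$, and let $\sigma_j$ denote substitution of $\omega_j'$ for $\omega_j$. Define
$$y_0=y,\qquad z_j=\sigma_j(1_{A_j}y_j),\qquad y_{j+1}=(\sigma_j1_{A_j})\,y_j-z_j .$$
Then
$$y_{k+1}=\Big(\prod_j\sigma_j1_{A_j}\Big)(I-\sigma_k)\cdots(I-\sigma_0)y=0.$$
Hence $y=\sum_j z_j$ on the event $\prod_j\sigma_j1_{A_j}=1$. Given the original coordinates, this event has probability $\prod_j f_j$.

Put $r_j=\max_i\mathbb P(A_i,\ |y_j|>2^jt)$. Since $z_j$ is distributed as $1_{A_j}y_j$, we have $\mathbb P(|z_j|>2^jt)\le r_j$. Consequently $r_{j+1}\le2r_j$. The left side of the asserted inequality is therefore at most $\sum_{j=0}^kr_j\le2^{k+1}r_0$. ∎

The absence of infinite chains is used in the following lemma. We write $\mathbb E(\,\cdot\mid W)$ for conditioning on the coordinates in $W\subset\mathcal T$.

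**Lemma 4.2.** *Let $(F_b)_{b\in\mathbb N}$ be bounded in $L_2(\{-1,1\}^{\mathcal T})$ and weakly null along $\mathcal U$, and let $\varepsilon>0$. For every sufficiently large finite hereditary $H$, and every finite union $K$ of components of $\mathcal T\setminus H$,*
$$\lim_{b,\,\mathcal U}\|\mathbb E(F_b\mid H\cup K)\|_2<\varepsilon .$$

*Proof.* Adjoin a root $o$, and number the immediate successors of each element by $1,2,\dots$. For finite $W\subset\mathcal T$, let $m_v(W)$ be the largest number assigned to an immediate successor of $v$ which is below or equal to an element of $W$. Put $m_v(W)=0$ if there is none.

On the compact metric space $\{0,1,\dots,\infty\}^{\mathcal T\cup\{o\}}$, let $\mu$ be the weak\* limit of the measures $\sum_W|\widehat F_b(W)|^2\delta_{m(W)}$. Here $\widehat F_b(W)$ is a Walsh coefficient.

Suppose that all coordinates of a point $m$ are finite. Let $D$ consist of the elements which can be reached from $o$ using only the first $m_v$ successors at each $v$. By König's lemma, $D$ is finite. The clopen set of points agreeing with $m$ on $D$ contains $m(W)$ only if $W\subset D$. Since $(F_b)$ is weakly null, this clopen set is $\mu$-null. By the Lindelöf property, the set of all points with finite coordinates is $\mu$-null.

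Thus for large $H$ the set $\{m:m_v<\infty\text{ for all }v\in H\cup\{o\}\}$ has measure less than $\varepsilon^2$. Given $K$, there is an $r$ such that $W\subset H\cup K$ implies $m_v(W)\le r$ for all $v\in H\cup\{o\}$. The latter condition is clopen, so Parseval's identity gives the result. ∎

**Proposition 4.3.** *There is a constant $K_k$, depending only on $k$, with the following property. Let $V:L_q(\Omega)\to\otimes^kR_q^\alpha$ be bounded, let $S$ be finite, and let $\max S<c_0<\dots<c_k$. Then for $\ell_2$-valued $F$,*
$$\|VF\|_{q,S}\le K_k\|V\|\max_j\|F\|_{q,S\cup\{c_j\}}.$$

*Proof.* Put $y=VF$. We first show that for $A_j\in\Sigma_{S\cup\{c_j\}}$ and $t>0$,
$$\mathbb E\Big[1_{\{|y|>2^{k+1}t\}}\prod_jE_S1_{A_j}\Big]\le2^{k+1}\sum_j\mathbb P(A_j,\ |y|\ge t).\tag{4.1}$$
This inequality is preserved by convergence in probability. We may therefore assume that $F$ is a bounded array with finitely many nonzero coordinates, and that $A_j$ is an array of sets $A_j(a,b_j)$, where $a\in\mathbb N^S$ and $b_j=b(c_j)$. Changing $A_j(a,b_j)$ by a set of measure at most $1/b_j$, we may also assume that it depends on finitely many coordinates of $\mathcal T$.

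Fix $a$ and $\varepsilon>0$. Let $f_j(a)$ be the weak limit of $1_{A_j(a,b_j)}$. By Lemma 4.2 and martingale convergence, there is a finite hereditary $H$ such that
$$\lim_{b_j,\,\mathcal U}\|\mathbb E(1_{A_j(a,b_j)}\mid H\cup K)-f_j(a)\|_2<\varepsilon\tag{4.2}$$
for every $j$ and every finite union $K$ of components.

Given $b_0,\dots,b_k$, let $W_j$ be the union of the components used by $A_j(a,b_j)$ and by none of the earlier sets. Let $\omega_j$ consist of the coordinates in $W_j$, and let $\omega_*$ consist of all remaining coordinates. Lemma 4.1 applies to every function whose $\ell_2$-coordinates belong to $X$. The conditional probabilities in that lemma are
$$\mathbb E(1_{A_j(a,b_j)}\mid H\cup W_0\cup\dots\cup W_{j-1}).$$
The conditioning set does not depend on $b_j$. By (4.2), replacing these probabilities by the $f_j(a)$ causes an error whose iterated limit in $b_0,\dots,b_k$ is at most $(k+1)\varepsilon$.

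The error bound does not depend on the function to which Lemma 4.1 is applied. We may thus apply it to all terms of the array $y$, whatever other variables that array involves. Since $\varepsilon$ is arbitrary and $(f_j(a))_a$ represents $E_S1_{A_j}$, we obtain (4.1).

Integrating (4.1) against $2t\,dt$ gives
$$\mathbb E\Big[|y|^2\prod_jE_S1_{A_j}\Big]\le8^{k+1}\sum_j\mathbb E|y|^21_{A_j}.$$
Let $Y_j=(E_{S\cup\{c_j\}}|y|^2)^{1/2}$, which we may assume belongs to $L_q$. Take $A_j=\{Y_j^q\le2E_SY_j^q\}$, so that $E_S1_{A_j}\ge1/2$. Apply the last inequality to the sets $A_j\cap B$, for arbitrary $B\in\Sigma_S$. It follows that
$$E_S|y|^2\le16^{k+1}\sum_jE_S(Y_j^21_{A_j})\le16^{k+1}\sum_j(2E_SY_j^q)^{2/q}.$$
Raise this to the power $q/2$, integrate, and apply Lemma 3.2. ∎

**Remark 4.4.** The proposition contains the main theorem of [A1]. If the identity of $X_q\otimes X_q$ factored through $R_q^\alpha$, we could apply it with $k=1$ and $S=\emptyset$ to the array $\xi_{b_0}\otimes\xi_{b_1}$, with $\xi$ as in the case $n=1$ of Lemma 1.2. This would give $1\le K\delta^\kappa$ for arbitrarily small $\delta$.

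## 5. An estimate for products of sparse densities

In this section $P$ is an operator on $L_q$ of norm $\lambda$. We assume that for some $\Lambda$,
$$\|PF\|_{q,S}\le\Lambda\max_{0\le j\le k}\|F\|_{q,S\cup\{d_j\}}\tag{W}$$
whenever $S$ is finite, $\max S<d_0<\dots<d_k$, and $F$ is $\ell_2$-valued.

Define conjugate indices by $1/s=(1+\kappa)/2$ and $1/s'=(1-\kappa)/2$. Then $q<s<2$. Let $(\tau_m)$ be a Poisson process of rate one on $(0,\infty)$, and put
$$a_m=\tau_m^{-1/s},\qquad A=\Big(\sum a_m^2\Big)^{1/2},\qquad b_m=\frac{a_mA^{q-2}}{\mathbb EA^q}.$$
The variable $A^2$ is stable of index $s/2$ [LWZ], so $A\in L_q$. We have
$$\mathbb E\sum a_mb_m=1,\qquad\Big\|\Big(\sum b_m^2\Big)^{1/2}\Big\|_p=\|A\|_q^{-1}.\tag{5.1}$$
Let $\nu$ be the number of points in $(2,3)$, and put
$$\psi_m=1+t\,1_{(1,2)}(\tau_m)(\nu-1).$$

**Lemma 5.1.** *There is a $t>0$, depending only on $q$, such that*
$$c:=\Big\|\Big(\sum a_m^2\psi_m^2\Big)^{1/2}\Big\|_q\Big/\|A\|_q<1 .$$

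*Proof.* The derivative at $t=0$ of the $q$th power of the numerator is
$$q\,\mathbb E\Big[A^{q-2}(\nu-1)\sum_{1<\tau_m<2}a_m^2\Big].$$
Condition on the points outside $(2,3)$. Since $q<2$, the expectation of $A^{q-2}$ given in addition the value of $\nu$ is strictly decreasing in $\nu$. As $\mathbb E\nu=1$, the derivative is negative. ∎

Fix this $t$ and $c$. We will multiply by $\psi$ in each of $k$ directions. This reduces the norm by the factor $c^k$, while by (W) it hardly changes the image under $P$.

**Proposition 5.2.** *For every $\varepsilon>0$ there is an $\eta>0$, depending only on $\varepsilon,q,k,\lambda,\Lambda$, with the following property. Let $S$ be finite, let $\max S<c_1<\dots<c_k$, and put $S'=S\cup\{c_1,\dots,c_k\}$. Suppose that:*

*(i) $w\ge0$ is $\Sigma_S$-measurable and $\mathbb Ew\le1$;*

*(ii) $\varphi_i\ge0$ is $\Sigma_{S\cup\{c_i\}}$-measurable, $E_S\varphi_i=1$ on $\{w>0\}$, and $E_S1_{\{\varphi_i>0\}}\le\eta$;*

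*(iii) $h,u$ are bounded complex $\Sigma_N$-measurable functions, for a finite $N\supset S'$, with*
$$E_{S'}|h|^2\le w^{2/q}\prod_i\varphi_i^{2/s},\qquad E_{S'}|u|^2\le w^{2/p}\prod_i\varphi_i^{2/s'}.$$

*Then $|\mathbb E(Ph)u|\le\lambda c^k+\varepsilon$.*

*Proof.* Statements about conditional distributions refer to the set $\{w>0\}$. Outside it $h$ and $u$ vanish.

*Step 1. Construction of the test functions.* Choose distinct rationals $c_{i,m}\notin N$, $m\in\mathbb N$, close to $c_i$. For $j\in\mathbb N^k$, let $\gamma_j$ be an increasing bijection which takes each $c_i$ to $c_{i,j_i}$ and fixes the other points of $N$. Let $S^*$ consist of $S$ and all the $c_{i,m}$, and let $\varphi_{i,m}$ be the copy of $\varphi_i$ at $c_{i,m}$. Given $\Sigma_S$, these copies are independent, and their law $\mu_i$ does not depend on $m$.

On an auxiliary space take independent rate one Poisson processes $(\Gamma^i_m)_m$, $1\le i\le k$. The operators $P$ and $E_S$ act with $\Gamma$ fixed, while $\mathbb E$ includes integration over $\Gamma$. Put $\tau^i_m=\Gamma^i_m/\varphi_{i,m}$.

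By the marking and mapping theorems, given $\Sigma_S$, the pairs $(\tau_m^i,\varphi_{i,m})$ with $\varphi_{i,m}>0$ form a Poisson process of intensity $d\tau\otimes x\,\mu_i(dx)$. Since $x\,\mu_i(dx)$ is a probability measure, the finite $\tau^i_m$ form a rate one process, carrying independent marks with that law. Define $a^i_m,b^i_m,\psi^i_m,\nu^i$ from this process, with $a_m^i=b_m^i=0$ when $\varphi_{i,m}=0$. Set
$$H_j=\gamma_jh\prod_i(\Gamma^i_{j_i})^{-1/s},\qquad H_j'=H_j\prod_i\psi^i_{j_i},\qquad U_j=\gamma_ju\prod_i\varphi_{i,j_i}^{-1/s'}b^i_{j_i},$$
where $U_j=0$ if some $\varphi_{i,j_i}$ vanishes. We regard $H,H',U$ as $\ell_2(\mathbb N^k)$-valued, and write
$$[F]_r=\big(\mathbb E_\Gamma\|F\|_{r,S^*}^r\big)^{1/r}.$$

By (iii) and Lemma 3.1, $E_{S^*}|H_j|^2\le w^{2/q}\prod_i(a^i_{j_i})^2$. Suppose that $(z^i_m)_m$ is determined by $\Sigma_S$, $\Gamma^i$ and $(\varphi_{i,m})_m$. Conditional independence of the $k$ directions gives
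$$\Big[\Big(H_j\prod_iz^i_{j_i}\Big)_j\Big]_q^q\le\mathbb E\Big\{w\prod_i\mathbb E\Big(\Big(\sum_m|a_m^iz_m^i|^2\Big)^{q/2}\,\Big|\,\Sigma_S\Big)\Big\}.\tag{5.2}$$
In particular $[H']_q\le c^k\|A\|_q^k$. In the same way, (5.1) gives $[U]_p\le\|A\|_q^{-k}$.

*Step 2. The pairing.* We claim that
$$\mathbb E\sum_j(PH_j)U_j=\mathbb E(Ph)u.\tag{5.3}$$
The $j$th term on the left is
$$\gamma_j((Ph)u)\prod_i\varphi_{i,j_i}^{-1}a^i_{j_i}b^i_{j_i}.$$
By Lemma 3.1, we may replace $(Ph)u$ by its conditional expectation $\Theta$ given $\Sigma_S$ and $\varphi_1,\dots,\varphi_k$. Note that $\Theta$ vanishes when some $\varphi_i$ does.

Now condition on $\Sigma_S$ and integrate the marks. The factor $x^{-1}$ cancels the factor $x$ in their law $x\,\mu_i(dx)$. What remains is
$$\Big(\int\Theta\,d\mu_1\cdots d\mu_k\Big)\Big(\mathbb E\sum_m a_mb_m\Big)^k=E_S((Ph)u).$$
The same calculation with absolute values justifies the interchanges. This proves (5.3).

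By (3.1) and Lemma 3.2,
$$|\mathbb E(Ph)u|\le\lambda c^k+\|A\|_q^{-k}\,[P(H'-H)]_q .\tag{5.4}$$

*Step 3. The error term.* Below, $K$ denotes constants depending only on $q$ and $k$, and $K_M$ may also depend on $M$. We have $H'-H=t\sum_iG^i$, where
$$G_j^i=H_j\,1_{(1,2)}(\tau^i_{j_i})\,(\nu^i-1)\prod_{i'<i}\psi^{i'}_{j_{i'}}.$$
Fix $i$ and $M>1$, and put
$$L_j=H_j\,1_{(1,2)}(\tau^i_{j_i})\prod_{i'<i}\psi^{i'}_{j_{i'}}\prod_{i'\ne i}1_{\{\tau^{i'}_{j_{i'}}\ge1/M\}}.$$
By (5.2) and dominated convergence, $[G^i-(\nu^i-1)L]_q\le\varepsilon_M$, where $\varepsilon_M\to0$ and $\varepsilon_M$ depends only on $q,k,M$.

Let $\chi_m=1_{(2,3)}(\tau^i_m)$. Then $E_S\chi_m=\rho(\Gamma^i_m)$, where $\rho(x)=\mathbb P(2<x/\varphi_i<3\mid\Sigma_S)$. We have $0\le\rho\le\eta$ and $\int_0^\infty\rho=1$. Thus $\sum_mE_S\chi_m$ has conditional mean $1$ and conditional variance $\int\rho^2\le\eta$. Define
$$\widetilde G_j=\sum_{m\ne j_i}L_j(\chi_m-E_S\chi_m).$$
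Since $L_j\chi_{j_i}=0$,
$$|(\nu^i-1)L_j-\widetilde G_j|\le|L_j|\Big(\eta+\Big|\sum_mE_S\chi_m-1\Big|\Big).$$
The number of points in $(1,2)$ has moments of all orders. So (5.2) and Hölder's inequality give
$$[G^i-\widetilde G]_q\le\varepsilon_M+K\eta^{1/2}.\tag{5.5}$$

Fix $\Gamma$, and let $F_{j,m}=L_j\chi_m$ for $m\ne j_i$. Put $\Delta_m=I-E_{\mathbb Q\setminus\{c_{i,m}\}}$. Then
$$P\widetilde G_j=\sum_{m\ne j_i}\Delta_mPF_{j,m}.$$
Among the points $c_{i,m'}$, the $m$th summand involves only $c_{i,j_i}$ and $c_{i,m}$. The summands are therefore conditionally orthogonal given $\Sigma_S$. Applying this to partial sums and using Fatou's lemma, we obtain
$$\|P\widetilde G\|_{q,S^*}\le\|P\widetilde G\|_{q,S}\le\|PF\|_{q,S},\qquad F=(F_{j,m}).$$

Choose $\max S<d_0<\dots<d_k$. To each coordinate $F_{j,m}$ apply an increasing bijection which fixes $S$ and moves the $k+1$ points $c_{1,j_1},\dots,c_{k,j_k},c_{i,m}$, taken in increasing order, to $d_0,\dots,d_k$. This changes neither $\|F\|_{q,S}$ nor $\|PF\|_{q,S}$.

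After these moves, for each $r$, all coordinates vanish outside a single set in $\Sigma_{S\cup\{d_r\}}$ of conditional probability at most $\eta$. This set is the support of the copy at $d_r$ of the corresponding term of the list $\varphi_1,\dots,\varphi_i,\varphi_i,\dots,\varphi_k$. Hence (W) and (3.2) give
$$\|PF\|_{q,S}\le\Lambda\eta^\kappa\|F\|_{q,S}.$$

Finally, $\mathbb E_\Gamma E_S|F|^2\le K_Mw^{2/q}$, because $\int_{1/M}^\infty\tau^{-2/s}d\tau<\infty$ and Poisson variables have finite moments. By Jensen's inequality, $[P\widetilde G]_q\le K_M\Lambda\eta^\kappa$. Together with (5.5), this shows that
$$[PG^i]_q\le\lambda(\varepsilon_M+K\eta^{1/2})+K_M\Lambda\eta^\kappa .$$
Choose $M$ large and then $\eta$ small, and substitute in (5.4). ∎

## 6. Projections onto isomorphs of $\otimes^kR_q^\alpha$, $\alpha\ge\omega^2$

By (R1), the next theorem contains the lower bound in Theorem 0.1(b). The constant $c<1$ is the one from Lemma 5.1.

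**Theorem 6.1.** *Let $P$ be a projection on $L_q$ with range $Z$. Suppose that $\otimes^kR_q^{\omega^2}$ is isomorphic to a complemented subspace of $Z$, and that $Z$ is isomorphic to a complemented subspace of $\otimes^kR_q^\alpha$ for some $\alpha<\omega_1$. Then $\|P\|\ge c^{-k/4}$.*

Put $\lambda=\|P\|$. The second hypothesis says that $P$ factors through $\otimes^kR_q^\alpha$. By (R1), Proposition 4.3 and Lemma 3.2, it satisfies (W) for some $\Lambda$.

The first hypothesis gives operators $U,V$ between the ambient $L_q$-spaces such that $PU=U$ and $VU$ is the identity on $\otimes^kR_q^{\omega^2}$. Fix $D\ge\max\{1,\|U\|,\|V\|\}$. We will choose an even integer $n$ and a number $\delta=2^{-d}$. The constants $\lambda,\Lambda,D$ do not depend on these choices.

Order $N=\{1,\dots,n\}\times\{1,\dots,k\}$ lexicographically and regard it as a subset of $\mathbb Q$. Call $S\subset N$ *initial* if $(l,i)\in S$ implies $(l',i)\in S$ for $l'<l$. Let $N_l=\{(l',i):l'\le l\}$ and $E_l=E_{N_l}$, for $0\le l\le n$.

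**Lemma 6.2.** *There are $g\in L_q(\Sigma_N)$ and $f\in L_p(\Sigma_N)$ such that $Pg=g$, $\mathbb Efg=1$, and*
$$\|g\|_{q,S}\le D\delta^{\kappa|S|},\qquad\mathbb E|fh|\le D\delta^{-\kappa|S|}\|h\|_{q,S}$$
*for all initial $S$ and all $h\in L_q(\Sigma_N)$.*

*Proof.* Use the variables of Lemma 1.2 in each of the $k$ factors to define a bounded array on $N$,
$$e_b=\prod_{(l,i)\in N}\xi^{\,i}_{b(1,i)\dots b(l,i)}.$$
For initial $S$, the variable $E_Se^2$ is the product of the squares of the factors indexed by $S$. To see this, average copies of $e^2$ as in Lemma 3.2. Those factors stay fixed, and the products of the remaining squared factors are independent with mean one. Hence
$$\|e\|_{q,S}=\delta^{\kappa|S|},\qquad \|e\|_{p,S}=\delta^{-\kappa|S|}.$$
Let $g=Ue$, and define $f$ by $\mathbb Efh=\mathbb E(e\,Vh)$. Now apply Lemma 3.2 and (3.1). ∎

For a $\Sigma_N$-measurable probability density $\pi$, put $\pi_S=E_S\pi$ and
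$$h_S=\pi^{1/2}\pi_S^{\kappa},\qquad u_S=\pi^{1/2}\pi_S^{-\kappa},$$
both taken to be zero where $\pi=0$. We abbreviate the subscript $N_l$ to $l$, and write $\mathbb E_\pi$ and $\mathbb P_\pi$ for expectation and probability with density $\pi$. For $G\in\Sigma_S$,
$$\|h_S1_G\|_{q,S}=\mathbb P_\pi(G)^{1/q},\qquad\|u_S1_G\|_{p,S}=\mathbb P_\pi(G)^{1/p}.\tag{6.1}$$
Let $\theta_0=\theta_n=\frac14+\frac1{4n}$, and let $\theta_l=\frac1{2n}$ for $0<l<n$. These numbers sum to one.

**Lemma 6.3.** *There are a probability density $\pi$ and a number $B>0$ such that $|g|=B\prod_{l=0}^nh_l^{\theta_l}$.*

*Proof.* We use a backward recursion of the kind associated with Ruelle's probability cascades [P]. Put $1/s_l=1/2+\kappa\sum_{j\ge l}\theta_j$, so that $q=s_0\le\dots\le s_n\le2$. Define
$$y_n=|g|,\qquad y_{l-1}=(E_{l-1}y_l^{s_l})^{1/s_l}\quad(1\le l\le n),\qquad B=y_{-1}=\|y_0\|_q .$$
These are finite because $y_l^2\le E_lg^2$. With the convention $0/0=0$, the products $\pi_l=\prod_{j=0}^l(y_j/y_{j-1})^{s_j}$ form a martingale of mean one. Take $\pi=\pi_n$. Then $\{\pi>0\}=\{g\ne0\}$. On this set, with $\pi_{-1}=1$,
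$$\frac{|g|}B=\prod_{l=0}^n\Big(\frac{\pi_l}{\pi_{l-1}}\Big)^{1/s_l}=\pi^{1/2}\prod_{l=0}^n\pi_l^{\kappa\theta_l}.\qquad∎$$

For this density and $0\le l<n$, let
$$\varphi_{l,i}=\pi_{N_l\cup\{(l+1,i)\}}/\pi_l ,$$
with value zero where $\pi_l=0$. The next lemma shows that at many levels the step from $\pi_l$ to $\pi_{l+1}$ is nearly a product of sparse densities.

**Lemma 6.4.** *Let $\varepsilon>0$. If $n$ is sufficiently large, and then $\delta$ is sufficiently small, there are at least $n/2$ values of $l$ for which*
$$G_l=\Big\{\pi_{l+1}\le(1+\varepsilon)\pi_l\prod_i\varphi_{l,i}\ \text{ and }\ \min_i\varphi_{l,i}\ge\delta^{-1/2}\Big\}$$
*satisfies $\mathbb P_\pi(G_l^c)\le\varepsilon^{2p}$.*

*Proof.* Put $L=\log(1/\delta)$. For initial $S$ define, on $\{\pi>0\}$,
$$\zeta_S=\log\big(|g|\,\delta^{-\kappa|S|}/h_S\big).$$
By Lemma 6.2 and (6.1),
$$\mathbb E_\pi e^{\zeta_S}=\delta^{-\kappa|S|}\,\mathbb E|g|u_S\le D.$$
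On the other hand, Hölder's inequality gives
$$1\le\mathbb E|fg|\le B\prod_l(\mathbb E|f|h_l)^{\theta_l}\le BD\prod_l\delta^{-\kappa kl\theta_l}.$$
This says that $\sum_l\theta_l\zeta_l\ge-\log D$ pointwise. Consequently
$$\mathbb E_\pi\zeta_S^+\le D,\qquad\mathbb E_\pi\zeta_l^-\le2D/\theta_l.\tag{6.2}$$
Also
$$\zeta_S-\zeta_{S'}=\kappa\big(\log(\pi_{S'}/\pi_S)-(|S'|-|S|)L\big).\tag{6.3}$$

Consider the relative entropies $\mathcal H(S)=\mathbb E_\pi\log(\pi_S/\pi_\emptyset)$. They satisfy $0\le\mathcal H(S)\le\mathcal H(N)$. Let $C_i=\{1,\dots,n\}\times\{i\}$. Since $\theta_0,\theta_n\ge1/4$, (6.2) and (6.3) give
$$\mathcal H(N)\le nkL+9D/\kappa,\qquad\mathcal H(C_i)\ge nL-9D/\kappa.\tag{6.4}$$

If $S\subset S'$ and $x\notin S'$, then $\pi_{S'}\pi_{S\cup\{x\}}/\pi_S$ is a probability density, by Lemma 3.1. The relative entropy of $\pi_{S'\cup\{x\}}$ with respect to it is nonnegative. Hence
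$$\mathcal H(S'\cup\{x\})-\mathcal H(S')\ge\mathcal H(S\cup\{x\})-\mathcal H(S).\tag{6.5}$$
Likewise $\pi_l\prod_i\varphi_{l,i}$ is a probability density. The relative entropy of $\pi_{l+1}$ with respect to it is
$$I_l=\mathcal H(N_{l+1})-\mathcal H(N_l)-\sum_i\big[\mathcal H(N_l\cup\{(l+1,i)\})-\mathcal H(N_l)\big]\ge0 .$$
Apply (6.5) with $S=N_l\cap C_i$ and $S'=N_l$, and sum over $l$. By (6.4),
$$\sum_{l=0}^{n-1}I_l\le\mathcal H(N)-\sum_i\mathcal H(C_i)\le9(k+1)D/\kappa .$$
This bound does not depend on $n$ or $\delta$. For at least $n/2$ values of $l$ we therefore have $I_l\le18(k+1)D/(\kappa n)$.

Pinsker's inequality gives $\|\pi_{l+1}-\pi_l\prod_i\varphi_{l,i}\|_1\le\sqrt{2I_l}$. So the first condition defining $G_l$ fails with $\mathbb P_\pi$-probability at most $(1+1/\varepsilon)\sqrt{2I_l}$.

By (6.3), the inequality $\varphi_{l,i}<\delta^{-1/2}$ implies $\zeta_{N_l\cup\{(l+1,i)\}}-\zeta_l>\kappa L/2$. By (6.2), the second condition therefore fails with $\mathbb P_\pi$-probability at most $2k(1+4n)D/(\kappa L)$. Choose $n$ and then $L$ large. ∎

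It remains to combine the levels. For finite nonnegative $\Sigma_N$-measurable functions $a,b$, let $\beta(a,b)$ be the supremum of $|\mathbb E(Ph)u|$ over bounded complex $\Sigma_N$-measurable functions with $|h|\le a$ and $|u|\le b$. By (3.1) and Lemma 3.2,
$$\beta(a,b)\le\lambda\|a\|_{q,S}\|b\|_{p,S}.\tag{6.6}$$
The following is the usual argument for Calderón products [C].

**Lemma 6.5.** *If $t_1,\dots,t_r>0$ sum to one, then*
$$\beta\Big(\prod_j a_j^{t_j},\prod_j b_j^{t_j}\Big)\le\prod_j\beta(a_j,b_j)^{t_j}$$
*whenever the factors on the right are finite.*

*Proof.* By induction it suffices to treat two pairs $(a_0,b_0)$ and $(a_1,b_1)$, with weights $1-t$ and $t$. Let $h,u$ be admissible for the left side. By dominated convergence we may assume that $a_0,a_1$ are bounded above and away from zero on the support of $h$, and that the same holds for $b_0,b_1$ on the support of $u$. Apply the three lines theorem to
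$$z\mapsto\mathbb E\big[P\big(h(a_1/a_0)^{z-t}\big)\,u(b_1/b_0)^{z-t}\big].\qquad∎$$

*Proof of Theorem 6.1.* Fix $0<\varepsilon<1$, and let $\eta$ be given by Proposition 5.2. Choose $n$ and $\delta$ as in Lemma 6.4, with $\delta^{1/2}\le\eta$. Put
$$\beta_l=\beta\big(\sqrt{h_lh_{l+1}},\sqrt{u_lu_{l+1}}\big),\qquad0\le l<n.$$
By (6.1), (6.6) and Lemma 6.5, we have $\beta(h_l,u_l)\le\lambda$ and $\beta_l\le\lambda$.

Let $a=\prod_l h_l^{\theta_l}=|g|/B$ and $b=\prod_l u_l^{\theta_l}$. Then $ab=\pi$. Test $\beta(a,b)$ with
$$h=(g/B)1_{\{|g|\le M\}},\qquad u=(\operatorname{sgn}g)\,b\,1_{\{b\le M'\}}.$$
Let $M\to\infty$ and then $M'\to\infty$. Since $Pg=g$, we obtain $\beta(a,b)\ge\mathbb E\pi=1$. Lemma 6.5 and the choice of the $\theta_l$ now give
$$1\le\beta(h_0,u_0)^{1/4}\,\beta(h_n,u_n)^{1/4}\prod_{l=0}^{n-1}\beta_l^{1/(2n)}.\tag{6.7}$$

Let $l$ be one of the levels supplied by Lemma 6.4, and write $G=G_l\in\Sigma_{N_{l+1}}$. Put
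$$m_i=E_l\big(\varphi_{l,i}1_{\{\varphi_{l,i}\ge\delta^{-1/2}\}}\big),\qquad\varphi_i=\frac{\varphi_{l,i}1_{\{\varphi_{l,i}\ge\delta^{-1/2}\}}}{m_i},\qquad w=\pi_l1_{\{\min_im_i>0\}},$$
with $\varphi_i=0$ where $m_i=0$. These satisfy (i) and (ii) of Proposition 5.2 for $S=N_l$ and $S'=N_{l+1}$. On $G$ we have $w=\pi_l$ and $\pi_{l+1}\le(1+\varepsilon)w\prod_i\varphi_i$. Moreover,
$$E_{l+1}(h_lh_{l+1})=\pi_{l+1}^{2/s}\pi_l^\kappa,\qquad E_{l+1}(u_lu_{l+1})=\pi_{l+1}^{2/s'}\pi_l^{-\kappa}.$$
Since $2/s+\kappa=2/q$ and $2/s'-\kappa=2/p$, Proposition 5.2 yields
$$\beta\big(1_G\sqrt{h_lh_{l+1}},\,1_G\sqrt{u_lu_{l+1}}\big)\le(1+\varepsilon)(\lambda c^k+\varepsilon).$$

For the part outside $G$, Lemma 6.5, (6.1) and (6.6) give
$$\beta\big(1_{G^c}\sqrt{h_lh_{l+1}},\sqrt{u_lu_{l+1}}\big)\le\beta(h_l,u_l)^{1/2}\beta(1_{G^c}h_{l+1},u_{l+1})^{1/2}\le\lambda\,\mathbb P_\pi(G^c)^{1/(2q)}\le\lambda\varepsilon.$$
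Placing $1_{G^c}$ in the second argument instead gives the bound $\lambda\,\mathbb P_\pi(G^c)^{1/(2p)}\le\lambda\varepsilon$. Therefore
$$\beta_l\le(1+\varepsilon)(\lambda c^k+\varepsilon)+2\lambda\varepsilon .$$

Use this estimate at $n/2$ levels in (6.7), and bound all other factors by $\lambda$. Then
$$1\le\lambda^{3/4}\big((1+\varepsilon)(\lambda c^k+\varepsilon)+2\lambda\varepsilon\big)^{1/4}.$$
Letting $\varepsilon\to0$ gives $\lambda\ge c^{-k/4}$. This proves Theorem 6.1 and completes the proof of Theorem 0.1. ∎

## 7. Final remarks and open problems

1. Tensoring projections gives $\lambda_p(X\otimes Y)\le\lambda_p(X)\lambda_p(Y)$. Together with Theorem 0.1(b), this shows that every interval $(t,C_pt]$, $t\ge1$, contains a value of $\lambda_p$. Does the set of values contain a half-line?

2. By submultiplicativity, the limit of $\lambda_p(\otimes^kR_p^\alpha)^{1/k}$ exists. It exceeds one exactly when $\alpha\ge\omega^2$. What is its value, and does it depend on $\alpha$ in this range?

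3. The thinning in Section 2 gives a large isomorphism constant. What is the least distance from $\otimes^kX_p$ to a $C_p$-complemented subspace of $L_p$?

4. Our arguments require $1<p<\infty$. For $p=1$ and $p=\infty$, is there a $C$ such that every $\mathcal L_p$-space is isomorphic to an $\mathcal L_{p,C}$-space?
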